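# Which distributions are Lipschitz images of a Gaussian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lipschitz map cannot turn Gaussian noise into a heavy-tailed distribution. We prove converses to this obstruction. A density $e^{-V}$ on $\mathbb R^d$ with $\nabla^2V$ bounded below is a Lipschitz image of a finite-dimensional Gaussian if and only if it satisfies a logarithmic Sobolev inequality. For log-concave densities, the best Lipschitz constant equals the log-Sobolev constant up to a factor $O(\sqrt{\log d})$, and latent dimension $O(d\log d)$ suffices. In latent dimension $d$, a log-concave density is a Lipschitz image of the Gaussian if and only if its tails are subgaussian. If its potential also has bounded Hessian, a finite stack of bi-Lipschitz triangular maps represents it exactly.

## 1. Introduction

Jaini, Kobyzev, Yu and Brubaker [16] showed that Lipschitz flows cannot map light tails to heavy tails; see [21] for refinements. They also suggested the converse as an intuition: a Lipschitz map should suffice once the tails of source and target match. The underlying question is which distributions a Lipschitz generator can produce. We study it for the Gaussian source.

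Let $\gamma_N$ be the standard Gaussian measure on $\mathbb R^N$. For a probability measure $\mu$ on $\mathbb R^d$ and $X\sim\mu$, define three numbers in $[0,\infty]$:

- $\sigma(\mu)$ is the least $\sigma$ such that $\mathbb Ee^{\theta\cdot(X-\mathbb EX)}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$.
- $\rho(\mu)$ is the least $\rho$ for which the log-Sobolev inequality $\operatorname{Ent}_\mu(f^2)\le2\rho^2\int|\nabla f|^2d\mu$ holds for all locally Lipschitz $f\in L^2(\mu)$.
- $L_N(\mu)$ is the infimum of $\operatorname{Lip}(T)$ over maps $T:\mathbb R^N\to\mathbb R^d$ with $T_\#\gamma_N=\mu$.

Herbst's argument and the Gaussian log-Sobolev inequality give
$$\sigma(\mu)\le\rho(\mu)\le L_N(\mu).\tag{1}$$
The tail obstruction is the inequality $\sigma\le L_N$. The difficulty lies in bounding $L_N$ from above.

### Previous results

In dimension one the monotone transport is explicit. In higher dimensions, the main sufficient conditions are the following.

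- **Strong log-concavity.** This is Caffarelli's contraction theorem [6]. Kim and Milman [17] gave a construction by heat flow.
- **Bounded support.** Mikulincer and Shenfeld [22, 23] treated semi-log-concave measures with bounded support, and Gaussian mixtures with bounded mixing measure. For a log-concave measure whose support has diameter $D$, their bound is $O(D)$. Gwóźdź [14] obtained such a bound for the Brenier map.
- **Perturbations of strongly log-concave measures.** Known cases include compactly supported perturbations [11], certain bounded ones [24], Lipschitz ones [5, 13, 15] and Hölder ones [26]. Strictly asymptotically log-concave measures are treated in [8].

None of these conditions is necessary. To my knowledge, it was not known whether every subgaussian log-concave measure is a Lipschitz image of a Gaussian, with any constant. On the negative side, Dudarov and Mikulincer [12] constructed a weighted Riemannian plane that satisfies $\mathrm{CD}(1/2,\infty)$, hence a log-Sobolev inequality, but is not a Lipschitz image of $\gamma_2$.

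### New results

For $\kappa\ge0$, call $\mu$ *$\kappa$-semi-log-concave* if it has a density $e^{-V}$, where $V:\mathbb R^d\to(-\infty,\infty]$ and $V+\kappa|x|^2/2$ is convex. The case $\kappa=0$ is log-concavity. Every positive density with a Lipschitz score $-\nabla V$, multimodal or not, is semi-log-concave for some $\kappa$.

**Theorem 1 (characterization).** A semi-log-concave probability measure $\mu$ is a Lipschitz image of $\gamma_N$ for some finite $N$ if and only if $\rho(\mu)<\infty$.

**Corollary.** Let $e^{-V}$ be a probability density with $V\in C^2(\mathbb R^d)$ and $\nabla^2V$ bounded. It is a Lipschitz image of some $\gamma_N$ if and only if
$$\liminf_{|x|\to\infty}\frac{|\nabla V(x)|}{|x|}>0 .$$

**Theorem 2 (nearly dimension-free equivalence).** There is a universal constant $C$ such that, for every log-concave $\mu$ on $\mathbb R^d$ and every integer $n\ge1$,
$$L_{4nd}(\mu)\le C\sqrt n\,d^{1/n}\rho(\mu).$$
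In particular, for $N=4d\lceil\log(ed)\rceil$ and a universal $C'$,
$$\rho(\mu)\le L_N(\mu)\le C'\sqrt{\log(ed)}\;\rho(\mu).$$

**Theorem 3 (equal dimensions and triangular flows).** There is a universal constant $C$ such that, for every log-concave $\mu=e^{-V}dx$ on $\mathbb R^d$,
$$\sigma(\mu)\le L_d(\mu)\le Cd^{1/4}\sigma(\mu).$$
Suppose also that $\sigma(\mu)<\infty$ and that $V\in C^2(\mathbb R^d)$ has bounded Hessian. Then the map giving the upper bound can be chosen as a finite composition of coordinate permutations and bi-Lipschitz increasing triangular maps.

All these transports are exact and globally Lipschitz. Section 9 shows that Theorem 1 fails without semi-log-concavity, that Theorem 3 fails without log-concavity, and that one triangular layer is not enough.

Theorem 2 also improves known bounds for bounded support. An isotropic log-concave measure with support of diameter $D$ has $\rho^2\le CD$ [20]. It is therefore a $C\sqrt{D\log(ed)}$-Lipschitz image of a Gaussian. The earlier bound was $O(D)$, and here $D\ge\sqrt d$.

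By (1), Theorem 3 contains Bizeul's estimate $\rho\le Cd^{1/4}\sigma$ [2]. Bizeul conjectured that $\rho\le C\sigma$ for log-concave measures. Theorem 2 converts any bound of that kind into a transport bound, at a cost of $\sqrt{\log(ed)}$.

### Method

The usual approach estimates the derivative of a canonical map. We instead build an approximate generator $\Psi$ by running a Markov chain for finitely many steps, and then remove its error exactly.

If $\Psi_\#\gamma_N=e^h\pi$, then $\Psi$ sends the reweighted measure $e^{-h\circ\Psi}\gamma_N$ exactly to $\pi$. The function $h$ may grow quadratically, so theorems on log-Lipschitz perturbations do not apply. However, the log-Sobolev inequality forces $\nabla h$ to grow at most linearly, with a very small slope. Such an error can be removed by rearranging mass along rays, or along gradient flow lines.

## 2. Standard facts

Throughout, $G$ is a standard Gaussian vector independent of everything else. The constants $c,C>0$ are universal except in Section 7, and $a\asymp b$ means $cb\le a\le Cb$. We use the following facts; [1] is a general reference for the first three.

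**(F1)** One always has $\operatorname{Cov}(\mu)\preceq\sigma(\mu)^2I$. If $\mu=e^{-W}dx$ and $W-\alpha|x|^2/2$ is convex for some $\alpha>0$, then $\rho(\mu)^2\le1/\alpha$.

**(F2)** For every probability measure $\xi$, $W_2(\xi,\mu)^2\le2\rho(\mu)^2\,\mathrm{KL}(\xi\|\mu)$ [3, 25].

**(F3)** $\rho(\mu*\mathcal N(0,tI))^2\le\rho(\mu)^2+t$.

**(F4)** Suppose smooth probability densities solve $\partial_tp_t+\operatorname{div}(p_tv_t)=0$. If $v$ is smooth and globally Lipschitz in space, locally uniformly in time, then its flow carries $p_s$ to $p_t$.

**(F5)** Suppose the maps $T_j$ are uniformly Lipschitz and $(T_j)_\#\xi$ converges weakly to a probability measure $\zeta$. Then a subsequence converges locally uniformly to a map $T$ with $T_\#\xi=\zeta$. Indeed, tightness bounds $T_j(0)$, so Arzelà–Ascoli applies.

## 3. Removing a small quadratic error

The first lemma is due to Fathi, Mikulincer and Shenfeld [13], up to the value of the constant. We include a proof because Section 8 uses the construction.

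**Lemma 1.** If $g:\mathbb R^N\to\mathbb R$ is $L$-Lipschitz, there is an $e^{L+L^2}$-Lipschitz map $H$ with $H_\#\gamma_N\propto e^g\gamma_N$.

*Proof.* Let $P_t$ be the Ornstein–Uhlenbeck semigroup. The probability measures proportional to $(P_te^g)\gamma_N$ solve the continuity equation with velocity $v_t=-\nabla\log P_te^g$, and $|v_t|\le Le^{-t}$.

Put $b=\sqrt{1-e^{-2t}}$ and $\xi(dw)\propto e^{g(e^{-t}x+bw)}\gamma_N(dw)$. Differentiating the Gaussian kernel gives
$$Dv_t(x)=e^{-2t}b^{-2}\,(I-\operatorname{Cov}\xi).$$
Let $s^2$ be the variance of $\xi$ in a unit direction. Integration by parts and Cauchy–Schwarz give $|s^2-1|\le bLs$, so $s\le1+L$. Hence
$$\operatorname{Lip}(v_t)\le L(1+L)e^{-2t}/b,\qquad\int_0^\infty\operatorname{Lip}(v_t)\,dt\le L+L^2 .$$
The flow maps from time $t_1$ back to time $t_0$ are therefore $e^{L+L^2}$-Lipschitz. By the bound on $|v_t|$, they converge uniformly as $t_1\to\infty$ and $t_0\to0$. Take $H$ to be the limit. ∎

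The next lemma allows $g$ to grow quadratically and assumes nothing about its Hessian.

**Lemma 2.** There are universal constants $c_0,C_0>0$ with the following property. If $g:\mathbb R^N\to\mathbb R$ is locally Lipschitz and
$$|\nabla g(z)|\le c_0\left(1+|z|/\sqrt N\right)\quad\text{a.e.},\tag{2}$$
then there is a $C_0$-Lipschitz map $R$ with $R_\#\gamma_N\propto e^g\gamma_N$.

*Proof.* Let $m_0\ge2$ be a universal constant, chosen below. Put $m=m_0\sqrt N$ and $c_0=1/(2+10m_0)$.

Mollifying $g$ at a scale at most $1$ at most doubles the bound (2). As the scale tends to zero, the normalized measures converge by dominated convergence. By (F5), it therefore suffices to treat smooth $g$ satisfying
$$|\nabla g(z)|\le1\quad(|z|\le5m),\qquad|\nabla g(z)|\le|z|/4\quad(|z|\ge4m).$$

*Step 1: tail masses on rays.* Write $z=r\theta$ with $|\theta|=1$. Let $\nabla_\theta$ denote the gradient on the unit sphere, taken to be zero if $N=1$. Call $f$ *admissible* if, on $\{r\ge4m\}$, it is locally Lipschitz, $\nabla_\theta f$ is continuous, and $|\nabla f|\le r/4$ a.e. Set
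$$q_f(r,\theta)=r^{N-1}e^{-r^2/2+f(r\theta)},\qquad Q_f(r,\theta)=\int_r^\infty q_f(u,\theta)\,du .$$
For admissible $f$ and $r\ge4m$, we have $r/2\le-\partial_r\log q_f\le2r$ a.e. Thus
$$e^{-(u^2-r^2)}\le\frac{q_f(u,\theta)}{q_f(r,\theta)}\le e^{-(u^2-r^2)/4}\qquad(u\ge r\ge4m).\tag{3}$$
Also $|\nabla_\theta\log q_f(u,\theta)|\le u^2/4$. Integrating in $u$ shows that $Q_f$ is $C^1$ on $\{r\ge4m\}$, with
$$Q_f\asymp q_f/r,\qquad-\partial_r\log Q_f\asymp r,\qquad|\nabla_\theta\log Q_f|\le Cr^2.\tag{4}$$

*Step 2: a Lipschitz potential with the same mass on each ray.* The function $g_1(r\theta)=g(\min(r,5m)\theta)$ is $1$-Lipschitz and admissible. Put $\psi(r)=\min(1,(r-4m)_+)$ and
$$B(\theta)=\int_{4m}^\infty\psi\,q_{g_1}\,dr,\qquad a(\theta)=\frac{Q_g(5m,\theta)-Q_{g_1}(5m,\theta)}{B(\theta)} .$$
Let $q_*=q_g(4m,\theta)$. By (3) and (4), the numerator of $a$ and its angular gradient have size at most $Cmq_*e^{-9m^2/4}$. Integrating over $[4m,4m+1/m]$ gives $B\ge cq_*/m^2$. Since $|\nabla_\theta g_1|\le5m$, we also have $|\nabla_\theta B|\le5mB$. Therefore
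$$|a|+|\nabla_\theta a|\le Cm^4e^{-9m^2/4}.$$
Choose $m_0$ so that this is at most $1/4$ for all $m\ge m_0$.

Now set $f=g_1+\log(1+a\psi)$. This function is $2$-Lipschitz and admissible, and it equals $g$ on $\{r\le4m\}$. The definition of $a$ gives
$$Q_f(4m,\theta)=Q_g(4m,\theta)\quad\text{for every }\theta.\tag{5}$$

*Step 3: rearrangement.* Let $M$ be the identity on $\{r\le4m\}$. For $r\ge4m$, define $M(r\theta)=s(r,\theta)\theta$ by
$$Q_g(s,\theta)=Q_f(r,\theta).$$
By (5), $M$ is a homeomorphism that pushes $e^f\gamma_N$ to $e^g\gamma_N$.

Integrating the middle estimate of (4) from $4m$ gives $s^2-16m^2\asymp r^2-16m^2$. Together with implicit differentiation and (4), this gives
$$s\asymp r,\qquad\partial_rs\asymp1,\qquad|\nabla_\theta s|\le Cr.\tag{6}$$
Outside the ball, $\|DM\|\le\partial_rs+s/r+|\nabla_\theta s|/r\le C$. So $M$ is $C$-Lipschitz. Take $R=M\circ H$, where $H$ is given by Lemma 1 applied to $f$. ∎

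## 4. Denoising maps and the bound in Theorem 3

For a probability measure $\mu$ on $\mathbb R^d$, write
$$\pi=\mu*\gamma_d,\qquad\mu_y(dx)\propto e^{-|y-x|^2/2}\mu(dx).$$
Thus $\mu_y$ is the law of $X$ given $X+G=y$.

For $\kappa=0$, part (a) below is due to Klartag and Putterman [18]. Both parts use the heat-flow construction of [17].

**Lemma 3.** Let $\mu$ be $\kappa$-semi-log-concave, with $\sigma(\mu)<\infty$ and $\alpha=1-\kappa>0$.

(a) There is an $\alpha^{-1/2}$-Lipschitz map $\Gamma$ with $\Gamma_\#\pi=\mu$.

(b) There is a map $S:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ with $S(y,\cdot)_\#\gamma_d=\mu_y$ for all $y$, and
$$|S(y,z)-S(y',z')|\le\alpha^{-1}|y-y'|+\alpha^{-1/2}|z-z'|.$$

*Proof.* For $t\ge1$, let $A(t,\theta)$ be the mean of the probability measure proportional to $e^{\theta\cdot x-t|x|^2/2}\mu(dx)$. The function $A$ is smooth, and $D_\theta A$ is the covariance of that measure. By (F1), $\|D_\theta A\|\le1/(t-\kappa)$.

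We use the fact that the laws of $rX+G$ solve the continuity equation in $r$, with velocity $\mathbb E[X\mid rX+G=u]$.

(a) For $X\sim\mu$ and $r\ge1$, the velocity is $A(r^2,ru)$. By Gronwall's inequality, its flow $u_r$ from time $1$ has Lipschitz constant at most $\sqrt{(r^2-\kappa)/\alpha}$. So $u_r/r$ is $\alpha^{-1/2}$-Lipschitz and sends $\pi$ to the law of $X+G/r$. Let $r\to\infty$ and use (F5).

(b) For $X\sim\mu_y$ and $r\ge0$, the velocity is $A(1+r^2,y+ru)$. Let $u_r(y,z)$ be its flow, with $u_0=z$. The distance $w_r=|u_r(y,z)-u_r(y',z')|$ satisfies, for almost every $r$,
$$w_r'\le\frac{|y-y'|+rw_r}{\alpha+r^2}.$$
Solving the corresponding linear equation gives
$$w_r\le\frac r\alpha|y-y'|+\sqrt{1+r^2/\alpha}\;|z-z'|.$$
The map $u_r(y,\cdot)/r$ sends $\gamma_d$ to the law of $X+G/r$. As in (F5), a subsequence of $u_r/r$ converges locally uniformly on $\mathbb R^{2d}$. Its limit is $S$. ∎

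**Proof of the bound in Theorem 3.** Assume $\sigma=\sigma(\mu)<\infty$. Translate and rescale so that $\mathbb EX=0$ and $\sigma^2=c_0/(2\sqrt d)$. Then $\pi=e^g\gamma_d$, where
$$g(y)=\log\mathbb Ee^{y\cdot X-|X|^2/2}.$$
The vector $v=\nabla g(y)$ is the mean of $\mu_y$. Jensen's inequality gives $g\ge-\sigma^2d/2$, so
$$\mathrm{KL}(\mu_y\|\mu)=y\cdot v-\tfrac12\int|x|^2d\mu_y-g(y)\le|y||v|+\sigma^2d/2 .$$
The variational formula for entropy, tested on $x\mapsto v\cdot x/\sigma^2$, gives $|v|^2\le2\sigma^2\mathrm{KL}(\mu_y\|\mu)$. Hence $|v|^2\le2\sigma^2|y||v|+\sigma^4d$, and so
$$|\nabla g(y)|\le\sigma^2(2|y|+\sqrt d)\le c_0(1+|y|/\sqrt d).$$
Lemmas 2 and 3(a) give a $C_0$-Lipschitz map $\Gamma\circ R$ sending $\gamma_d$ to $\mu$. Undoing the scaling gives $L_d(\mu)\le Cd^{1/4}\sigma(\mu)$. The lower bound is (1). ∎

## 5. An approximate generator with error control at every point

**Proposition 4.** Let $\mu$ be centered and $\kappa$-semi-log-concave, with $\kappa\le1/2$ and $\eta=\rho(\mu)^2<\infty$. Put
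$$\lambda=\sqrt{\eta/(1+\eta)},\qquad\delta=(1+\eta)\lambda^n,\qquad N=4nd,$$
where $n\ge1$ is any integer for which $\delta\le1$. There is a Lipschitz map $\Psi:\mathbb R^N\to\mathbb R^d$ with $\Psi_\#\gamma_N=e^h\pi$, where $h$ is smooth and, for all $y$,
$$|h(y)|\le\delta\left(|y|^2/2+\eta d\right),\qquad|\nabla h(y)|\le5\sqrt\delta\left(|y|+\sqrt{\eta d}\right).\tag{7}$$
Moreover, $\int|\Psi|\,d\gamma_N\le(1+\sqrt\eta+\eta)\sqrt d$. If $\kappa=0$, then $\operatorname{Lip}(\Psi)\le2\sqrt n$.

*Proof.* We use the proximal sampler [9, 19], which is the Markov kernel $K(y,\cdot)=\mu_y*\gamma_d$.

*Step 1: the map.* With $S$ from Lemma 3, set
$$Y_0=0,\qquad Y_{j+1}=S(Y_j,z_j)+z_j'\quad(0\le j<2n).$$
Let $\Psi=Y_{2n}$, viewed as a function of the $4n$ vectors $z_j,z_j'$. It is Lipschitz and sends $\gamma_N$ to $K^{2n}(0,\cdot)$. If $\kappa=0$, it is $1$-Lipschitz in each of these vectors separately. Cauchy–Schwarz then gives $\operatorname{Lip}(\Psi)\le\sqrt{4n}$.

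*Step 2: contraction of Rényi divergence.* Write $D_2(\xi\|\mu)=\log\int(d\xi/d\mu)^2d\mu$. This quantity dominates $\mathrm{KL}(\xi\|\mu)$, and it does not increase when one Markov kernel is applied to both measures. If $d\xi/d\mu$ is bounded, then
$$D_2(\xi*\gamma_d\|\pi)\le\lambda D_2(\xi\|\mu).\tag{8}$$
This estimate is from [9, 27]; we recall the argument.

Let $\xi^t,\mu^t$ be the convolutions of $\xi,\mu$ with $\mathcal N(0,tI)$. Put $f_t=d\xi^t/d\mu^t$ and $E(t)=\int f_t^2d\mu^t$. For $t>0$, the heat equation and integration by parts give $E'=-\int|\nabla f_t|^2d\mu^t$. There are no boundary terms, because $f_t$ is bounded and the two densities and their derivatives have Gaussian decay.

Jensen's inequality under the probability measure $f_t\mu^t$ gives $\int f_t^2\log f_t\,d\mu^t\ge E\log E$. Hence $\operatorname{Ent}_{\mu^t}(f_t^2)\ge E\log E$. By (F3),
$$(\log E)'\le-\frac{\log E}{2(\eta+t)}.$$
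Integrate from $t_0$ to $1$, use $\log E(t_0)\le D_2(\xi\|\mu)$, and let $t_0\to0$. This proves (8).

*Step 3: divergence bounds in both directions.* Put $b(y)=(|y|^2+\eta d)/2$. By Jensen's inequality and (F1),
$$\frac{d\mu_y}{d\mu}\le\frac1{\mathbb Ee^{-|y-X|^2/2}}\le e^{b(y)}.$$
We have $K^j(y,\cdot)=\xi_{j,y}*\gamma_d$, where
$$\xi_{1,y}=\mu_y,\qquad\xi_{j+1,y}=\int\mu_w\,K^j(y,dw).$$
Since $\int\mu_w\,\pi(dw)=\mu$, each $d\xi_{j,y}/d\mu$ is bounded by $e^{b(y)}$. Induction using (8) gives
$$D_2(\xi_{j,y}\|\mu)\le\lambda^{j-1}b(y),\qquad D_2(K^n(y,\cdot)\|\pi)\le\lambda^nb(y)\le\delta b(y).\tag{9}$$
Joint convexity of relative entropy gives $\mathrm{KL}(\mu*\gamma_d\|\xi*\gamma_d)\le W_2(\mu,\xi)^2/2$. With (F2) and (9), this yields
$$\mathrm{KL}(\pi\|K^n(y,\cdot))\le\eta\lambda^{n-1}b(y)\le\delta b(y).\tag{10}$$
Similarly, $W_2(\xi_{2n,0},\mu)^2\le2\eta b(0)=\eta^2d$. Since $\mathbb E|X|\le\sqrt{\eta d}$ and $\mathbb E|G|\le\sqrt d$, the bound on $\int|\Psi|\,d\gamma_N$ follows.

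*Step 4: pointwise bounds.* Identifying measures with their Lebesgue densities, the density of $K(y,\cdot)$ with respect to $\pi$ is
$$k(y,w)=\frac{\int\gamma_d(y-x)\gamma_d(w-x)\,\mu(dx)}{\pi(y)\pi(w)}.$$
This kernel is positive and symmetric, and so are its iterates $k_j$. Therefore
$$h(y)=\log k_{2n}(0,y)=\log\int k_n(0,w)\,k_n(y,w)\,\pi(dw).$$
Cauchy–Schwarz and (9) give $h(y)\le\frac\delta2(b(0)+b(y))$. Jensen's inequality and (10) give $h(y)\ge-\delta(b(0)+b(y))$. This proves the first estimate in (7).

*Step 5: the gradient.* For any probability measure $\xi$, one has $\nabla^2\log(\xi*\gamma_d)(y)=\operatorname{Cov}(\xi_y)-I$, where $\xi_y$ is defined like $\mu_y$. Apply this to $\xi_{2n,0}$ and to $\mu$. By (F1),
$$\nabla^2h(y)\succeq-\operatorname{Cov}(\mu_y)\succeq-2I.$$
Put $\ell=|y|+\sqrt{\eta d}$. Take $u$ of length $\sqrt\delta\,\ell$ in the direction of $\nabla h(y)$. Then
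$$\sqrt\delta\,\ell\,|\nabla h(y)|\le h(y+u)-h(y)+|u|^2\le3\delta\ell^2+\delta\ell^2+\delta\ell^2.$$
This is the second estimate in (7). ∎

## 6. Proof of Theorem 2

Assume $\rho(\mu)<\infty$. Center $\mu$ and rescale it so that $\eta=\rho(\mu)^2=c_1d^{-2/n}$, where $c_1\le1/4$ is a universal constant chosen below. In Proposition 4,
$$\delta\le2c_1^{n/2}/d\le1,\qquad\delta N\le8nc_1^{n/2}.$$
Put $g=-h\circ\Psi$. Then $e^g\gamma_N$ is a probability measure, and
$$\Psi_\#(e^g\gamma_N)=e^{-h}\,\Psi_\#\gamma_N=\pi.$$

We check hypothesis (2). Since $\operatorname{Lip}(\Psi)\le2\sqrt n$ and $\int|\Psi|\,d\gamma_N\le3\sqrt d$,
$$|\Psi(z)|+\sqrt{\eta d}\le4\sqrt d+2\sqrt n\,(|z|+\sqrt N)\le4\sqrt n\,(|z|+\sqrt N).$$
By (7), almost everywhere,
$$|\nabla g(z)|\le40n\sqrt{\delta N}\left(1+\frac{|z|}{\sqrt N}\right)\le120\,n^{3/2}c_1^{n/4}\left(1+\frac{|z|}{\sqrt N}\right).$$
Choose $c_1$ so that $120\,n^{3/2}c_1^{n/4}\le c_0$ for every $n\ge1$.

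Lemmas 2 and 3(a) now give transports
$$\gamma_N\xrightarrow{\ R\ }e^g\gamma_N\xrightarrow{\ \Psi\ }\pi\xrightarrow{\ \Gamma\ }\mu.$$
The composition has Lipschitz constant at most
$$2C_0\sqrt n=2C_0c_1^{-1/2}\sqrt n\,d^{1/n}\rho(\mu).$$
This bound is invariant under rescaling, which proves the first assertion. For the second, take $n=\lceil\log(ed)\rceil$, so that $d^{1/n}\le e$, and use (1). ∎

## 7. Proof of Theorem 1 and its corollary

When $\kappa>0$, the Lipschitz constant of $\Psi$ may grow exponentially in $n$, and the preceding argument fails. We instead correct the tails in the target space, along the gradient flow lines of the potential.

The next lemma shows that these flow lines escape to infinity quickly. It is a large-scale form of the link between log-Sobolev and Polyak–Łojasiewicz inequalities; compare [10].

**Lemma 5.** Let $\pi=e^{-U}dx$ be a centered probability measure on $\mathbb R^d$, with $\operatorname{Lip}(\nabla U)\le1$ and $\rho=\rho(\pi)<\infty$. Then
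$$U(y)\ge\frac{|y|^2}{2\rho^2},\qquad|\nabla U(y)|\ge\frac{|y|}{\rho^2}-2\sqrt d .$$

*Proof.* Let $\xi=\mathcal N(y,I)$. Comparing means and using (F2) gives $\mathrm{KL}(\xi\|\pi)\ge|y|^2/(2\rho^2)$. The first claim follows from
$$\mathrm{KL}(\xi\|\pi)=\mathbb EU(y+G)-\tfrac d2\log(2\pi e)\le U(y).$$
The second follows from the log-Sobolev inequality, which gives
$$\mathrm{KL}(\xi\|\pi)\le\tfrac{\rho^2}2\,\mathbb E|\nabla U(y+G)-G|^2\le\tfrac{\rho^2}2\left(|\nabla U(y)|+2\sqrt d\right)^2.\qquad∎$$

**Proof of Theorem 1.** Necessity is (1). Suppose $\rho(\mu)<\infty$. Center $\mu$ and rescale it so that $\kappa\le1/2$. By Lemma 3(a), it suffices to generate $\pi=\mu*\gamma_d=e^{-U}dx$.

In this proof, $c$ and $C$ may depend on $\mu$ but not on the integer $n$. "Large $y$" means that $|y|$ exceeds a threshold, which may depend on $n$.

*Step 1: the two potentials.* We have $\nabla^2U=I-\operatorname{Cov}(\mu_y)$, so $\|\nabla^2U\|\le1$. The third derivatives of $U$ are, up to sign, third central moments of $\mu_y$. They are uniformly bounded because $\sigma(\mu_y)^2\le2$. By (F3) and Lemma 5, for large $y$,
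$$U(y)\asymp|y|^2,\qquad|\nabla U(y)|\asymp|y|.\tag{11}$$

Take $\nu=e^h\pi=\Psi_\#\gamma_N$ from Proposition 4. Write $U_0=U-h$ and $U_1=U$ for the potentials of $\nu$ and $\pi$. By (7) and (11), if $n$ is large enough, then
$$|\nabla h(y)|\le\tfrac12|\nabla U(y)|\quad\text{for large }y.\tag{12}$$

*Step 2: tail masses on flow lines.* Let $\varphi_t$ be the flow of $\nabla U$. It is defined for all $t\in\mathbb R$ and satisfies $\|D\varphi_t\|\le e^{|t|}$. Its Jacobian determinant is
$$J_t(y)=\exp\int_0^t\Delta U(\varphi_uy)\,du.$$
For $i=0,1$, put
$$w_i(t,y)=U_i(\varphi_ty)-\log J_t(y),\qquad Q_i(t,y)=\int_t^\infty e^{-w_i(u,y)}du .$$

For large $y$ and all $t\ge-1$,
$$c|y|\le|\varphi_ty|\le Ce^t|y|.$$
The upper bound, and the lower bound for $|t|\le1$, follow from Gronwall's inequality. The lower bound for $t\ge0$ follows from (11), since $U$ increases along the flow.

Now $\partial_tw_i=(\nabla U\cdot\nabla U_i-\Delta U)(\varphi_ty)$, and both $\Delta U$ and $\nabla\Delta U$ are bounded. So (11) and (12) give, for large $y$ and $t\ge-1$,
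$$c|y|^2\le\partial_tw_i\le Ce^{2t}|y|^2,\qquad|\nabla_yw_i|\le Ce^{2t}|y|.$$
In the integral defining $Q_i$, the decay $e^{-c|y|^2(u-t)}$ dominates the factor $e^{2u}$ when $y$ is large. It follows that $Q_i$ is $C^1$ and that, for $|t|\le1$ and large $y$,
$$Q_i\asymp\frac{e^{-w_i}}{|y|^2},\qquad c_2|y|^2\le-\partial_t\log Q_i\le C|y|^2,\qquad|\nabla_y\log Q_i|\le C|y|.\tag{13}$$
Here $c_2>0$ does not depend on $n$. Fix $n$ so that (12) holds and $\delta\le\min(1,c_2)$.

By (7) and (13),
$$|\log Q_1(0,y)-\log Q_0(0,y)|\le|h(y)|+C\le\tfrac{c_2}2|y|^2+C.$$
So for large $y$ there is a unique $\tau(y)\in(-1,1)$ with
$$Q_1(\tau(y),y)=Q_0(0,y).\tag{14}$$
By the implicit function theorem and (13), $\tau$ is $C^1$ and $|\nabla\tau(y)|\le C/|y|$. The map $y\mapsto\varphi_{\tau(y)}y$ therefore has derivative of norm at most
$$e+|\nabla U(\varphi_{\tau(y)}y)|\,|\nabla\tau(y)|\le C.\tag{15}$$

*Step 3: a global diffeomorphism.* Choose $u_*$ so large that $\Sigma=\{U=u_*\}$ is nonempty and the preceding estimates hold throughout $\{U\ge u_*\}$. By (11), $\Sigma$ is a compact smooth hypersurface, and $(t,x)\mapsto\varphi_tx$ is a diffeomorphism from $[0,\infty)\times\Sigma$ onto $\{U\ge u_*\}$.

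In these coordinates, $\nu$ and $\pi$ have densities $e^{-w_0(t,x)}$ and $e^{-w_1(t,x)}$ with respect to $dt\,|\nabla U(x)|\,d\mathcal H^{d-1}(x)$.

For $t\ge1$, put $y=\varphi_tx$ and $\tilde t=t+\tau(y)$. The chain rule for Jacobians gives $Q_i(u,y)J_t(x)=Q_i(t+u,x)$. So (14) becomes $Q_1(\tilde t,x)=Q_0(t,x)$. Differentiating in $t$ gives
$$\partial_t\tilde t=e^{w_1(\tilde t,x)-w_0(t,x)}=\frac{(\partial_t\log Q_0)(0,y)}{(\partial_t\log Q_1)(\tau(y),y)}.\tag{16}$$
The first expression shows that $\partial_t\tilde t$ is $C^1$. The second, with (13), shows that it is at least some $c_3\in(0,1]$.

Choose a smooth function $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,2]$, equals $1$ for large $t$, and satisfies $|\chi'|\le c_3/2$. Set $\hat t=t+\chi(t)\tau(\varphi_tx)$. Then $\hat t=t$ for $t\le2$, and for $t\ge1$,
$$\partial_t\hat t=1-\chi+\chi\,\partial_t\tilde t+\chi'\tau\ge c_3/2.$$
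Both $\hat t$ and $\partial_t\hat t$ are $C^1$.

Define $M(\varphi_tx)=\varphi_{\hat t}x$, and let $M$ be the identity on $\{U<u_*\}$. Then $M$ is a $C^1$ diffeomorphism of $\mathbb R^d$. Outside a compact set it equals $y\mapsto\varphi_{\tau(y)}y$, so it is Lipschitz by (15).

*Step 4: the remaining error has compact support.* In the flow coordinates, $(M^{-1})_\#\pi$ has density $e^{-w_1(\hat t,x)}\partial_t\hat t$. Near $\{U\le u_*\}$ it agrees with $\pi$. It therefore has a positive $C^1$ density on $\mathbb R^d$. By (16), it agrees with $\nu$ outside a compact set. Hence
$$(M^{-1})_\#\pi=e^\psi\nu\quad\text{for some }\psi\in C_c^1(\mathbb R^d).$$
The function $\psi\circ\Psi$ is globally Lipschitz, so Lemma 1 applies to it. We obtain Lipschitz transports
$$\gamma_N\xrightarrow{\ H\ }e^{\psi\circ\Psi}\gamma_N\xrightarrow{\ \Psi\ }e^\psi\nu\xrightarrow{\ M\ }\pi\xrightarrow{\ \Gamma\ }\mu.\qquad∎$$

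**Proof of the Corollary.** Necessity follows from (1) and Lemma 5, after translating and rescaling.

For sufficiency we use the criterion of Cattiaux, Guillin and Wu [7]. It states that $\rho(e^{-V}dx)<\infty$ if $\nabla^2V$ is bounded below and some $C^2$ function $W\ge1$ satisfies
$$\Delta W-\nabla V\cdot\nabla W\le(C-c|x|^2)W.$$
Jensen's inequality on the unit ball centered at $x$, with the Hessian bound, gives $1\ge ce^{-V(x)}$. So $V$ is bounded below. For $W=e^{(V-\inf V)/2}$, the left side of the criterion equals
$$\left(\tfrac12\Delta V-\tfrac14|\nabla V|^2\right)W.$$
The growth assumption on $\nabla V$ verifies the criterion, and Theorem 1 applies. ∎

## 8. Exact representation by triangular flows

We finish the proof of Theorem 3. A map is *increasing triangular* if its $j$-th component depends only on $x_1,\dots,x_j$ and increases in $x_j$. Translations and positive dilations have this form. It therefore suffices to factor the map $\Gamma\circ M\circ H$ of Section 4, where $M$ and $H$ come from the proof of Lemma 2. The function $g$ in Section 4 is smooth, so no mollification is involved.

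Call a map *small* if it has the form $\mathrm{id}+w$ with $\operatorname{Lip}(w)\le1/4$. Locally uniform limits of small maps are small. By Gronwall's inequality, the flow of a vector field $v_t$ over a time interval is small whenever $\int\operatorname{Lip}(v_t)\,dt\le\log(5/4)$ on that interval.

Each of the three maps is a finite composition of small maps.

- **The map $H$.** Its velocity satisfies $\int_0^\infty\operatorname{Lip}(v_t)\,dt<\infty$. Cut the time axis into finitely many intervals as above.

- **The map $\Gamma$.** Suppose $0\preceq\nabla^2V\preceq\beta I$. In the proof of Lemma 3(a), $x_r=u_r/r$ has velocity $(A(r^2,r^2x)-x)/r$. The Cramér–Rao inequality and (F1) give
$$(\beta+r^2)^{-1}I\preceq D_\theta A(r^2,\cdot)\preceq r^{-2}I.$$
So the velocity is $\beta r^{-3}$-Lipschitz. This is integrable on $[1,\infty)$, and the same argument applies.

- **The map $M$.** For $0\le t\le1$, the maps $M_t=(1-t)\,\mathrm{id}+tM$ preserve rays and satisfy (6) uniformly. By implicit differentiation, their inverses do too. So they are uniformly bi-Lipschitz, and
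$$M_{t'}\circ M_t^{-1}=\mathrm{id}+(t'-t)(M-\mathrm{id})\circ M_t^{-1}$$
is small once $|t'-t|$ is below a fixed constant.

Finally, let $F=\mathrm{id}+w$ be small. Put $F_j=\mathrm{id}+(w_1,\dots,w_j,0,\dots,0)$, so that $F_0=\mathrm{id}$ and $F_d=F$. Each $F_j$ is a homeomorphism with $\operatorname{Lip}(F_j^{-1})\le4/3$, and
$$F_j\circ F_{j-1}^{-1}(x)=x+w_j(F_{j-1}^{-1}x)\,e_j .$$
This map changes only the $j$-th coordinate, by a $\frac13$-Lipschitz function. It is bi-Lipschitz, and it is increasing triangular once that coordinate is placed last. The composition of these $d$ maps is $F$. ∎

## 9. Examples and limitations

**One triangular layer is not enough.** Let $\mu\propto e^{-V}$ on $\mathbb R^2$, with $V(x)=(1+x_1^4+x_2^4)^{1/2}$. This potential is convex, has bounded Hessian and grows quadratically, so all of Theorem 3 applies.

For $|u|\le\sqrt{|t|}$, we have $0\le V(t,u)-V(t,0)\le1/2$. The conditional density of $X_2$ given $X_1=t$ is therefore at most $|t|^{-1/2}$ everywhere, and its variance tends to infinity with $|t|$. Under an $L$-Lipschitz increasing triangular map from $\gamma_2$, that variance would be at most $L^2$ for almost every $t$. By symmetry, the other ordering of the coordinates also fails.

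The same estimate shows that $V$ is not a Lipschitz or Hölder perturbation of a strongly convex function.

**Without log-concavity, matching tails is not enough.** On $\mathbb R$, take
$$V(x)=x^2\left(2+\sin(10\log(1+x^2))\right).$$
Then $x^2\le V\le3x^2$ and $V''$ is bounded, but $V'$ has arbitrarily large zeros. By the Corollary, the measure proportional to $e^{-V}$ is not a Lipschitz image of any $\gamma_N$.

**Theorem 1 fails without semi-log-concavity.** The measure $\mu\propto|x|^{1/2}e^{-x^2/2}dx$ satisfies a log-Sobolev inequality, by the one-dimensional criterion of Bobkov and Götze [4]. If it were a Lipschitz image of a Gaussian, Gaussian isoperimetry at the median would give $\mu([0,t])\ge at$ for some $a>0$ and all small $t$. In fact $\mu([0,t])\asymp t^{3/2}$.

**What is not proved.** I do not know whether the factor $\sqrt{\log(ed)}$ in Theorem 2 can be removed, or whether Theorems 1 and 2 hold with latent dimension $N=d$. Theorem 1 gives no explicit Lipschitz constant.
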